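\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,natbib,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\val}{\textup{val}}
\newcommand{\sw}{\textup{SW}}
\newcommand{\opt}{\textup{OPT}}
\newcommand{\cl}{\textup{cl}}
\newcommand{\cut}{\textup{cut}}
\newcommand{\err}{\textup{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sieve}{\textsc{Sieve}}
\newcommand{\light}{\textsc{Small}}
\newcommand{\heavy}{\textsc{Large}}
\newcommand{\rbet}{\textsc{RandBet}}
\newcommand{\dbet}{\textsc{DetBet}}

\title{\bf Below the logarithmic barrier:\\ Constant distortion with fewer value queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
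A mechanism that sees how $n$ agents rank $m$ alternatives can approximate the optimal social welfare within a constant factor, i.e., achieve constant {\em distortion}, if it may also ask each agent for a few of her values. For deterministic mechanisms, the required number of queries per agent was recently shown to be $\Theta(\log m)$. We prove that randomization beats this bound: constant distortion is possible with $\log^{5/6+o(1)}m$ queries per agent, for any number of agents and arbitrary non-negative values.

We also show that the number of queries need not depend on $m$ at all. Distortion $2+\eps$ is possible with $O(\log n)$ queries per agent using randomization, and with $O(\log^2 n)$ queries deterministically. These bounds apply to every welfare maximization problem with $n$ agents and finitely many outcomes. The randomized bound is optimal, and so is the constant $2$: any constant distortion below $2$ requires $\Omega(\log m)$ queries, even with two agents.
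\end{abstract}

\section{Introduction}

Rankings tell a voting rule which alternatives the agents prefer, but not by how much. The winner may therefore have a much lower total value, or {\em social welfare}, than the best alternative. The worst-case ratio between the two is the {\em distortion} of the rule \citep{PR06}, and rankings alone cannot keep it bounded by a constant.

\citet{ABFV21} proposed to supplement the rankings with {\em value queries}, each revealing the value of one agent for one alternative. They obtained constant distortion with $O(\log^2 m)$ queries per agent, where $m$ is the number of alternatives, and conjectured that $O(\log m)$ queries are enough. \citet{CF23} proved that deterministic mechanisms need $\Omega(\log m)$ queries. Very recently, \citet{AFV26} confirmed the conjecture with a deterministic mechanism that has distortion $1+\eps$ and makes $O(\log m)$ queries per agent.

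The lower bound leaves two possibilities open. First, it does not cover randomized mechanisms. \citeauthor{CF23} began their study, obtained distortion $O(\log m)$ with $O(\log m)$ queries, and asked whether randomized and deterministic mechanisms can be separated. In the related problem of one-sided matching, randomization helps when queries are very few, but does {\em not} reduce the number needed for constant distortion \citep{AFV26}. Second, the lower bound uses as many agents as alternatives. When the alternatives are allocations, committees or schedules, $m$ can be exponential in the number $n$ of agents, or larger, and $\log m$ queries are then no longer few. We thus ask:

\begin{quote}
Is $\log m$ the true price of constant distortion, or only the price of determinism? Must the number of queries grow with the number of alternatives at all?
\end{quote}

\subsection{Overview of our contribution}

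All our bounds hold in the worst case, for unnormalized values. The limit on the number of queries applies to every agent in every execution.

We start in Section~\ref{sec:two} with a short lower bound. For any constant distortion below $2$, even randomized mechanisms need $\Omega(\log m)$ queries, already for two agents. Any improvement must therefore accept a larger constant.

Our main result, in Section~\ref{sec:main}, is that a larger constant suffices. The randomized mechanism \sieve\ has {\em constant distortion with $\log^{5/6+o(1)}m$ queries per agent}, for every $n$ (Theorem~\ref{thm:main}). To our knowledge, no mechanism with constant distortion and $o(\log m)$ queries was known. With the same number of queries, the bound of \citet{CF23} shows that deterministic mechanisms have distortion at least $2^{\log^{1/6-o(1)}m}$. This answers their question, and shows that voting behaves differently from matching. The hard case is that of an optimum supported by a few agents with large values, whom random sampling will miss. The key idea is that a sample is useful all the same. Unless a good alternative is easy to find, the answers of the sampled agents predict how most of the others would answer, and so replace many steps of binary search.

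In Section~\ref{sec:bet} we answer the second question. The randomized mechanism \rbet\ has {\em distortion $2+\eps$ with $O(\log\min\{n,m\})$ queries per agent}. Its deterministic variant \dbet\ uses $O(\log^2\min\{n,m\})$ queries (Theorem~\ref{thm:bet}). The best previous distortion with polylogarithmically many queries in $n$, independently of $m$, was $O(\log n)$ \citep{ES25}. For $m\geq n!$, we obtain a sharp threshold: the randomized query complexity of constant distortion $D$ is $\Theta(\log m)$ if $1<D<2$, and $\Theta(\log n)$ if $D>2$.

\subsection{Further related work}

\citet{AFSV21} survey the distortion literature. Stable committees were used to select queries by \citet{ABFV22} and by \citet{ES25}, who achieve distortion $O(\lambda\min\{n,m\}^{1/\lambda})$ with $\lambda$ queries. \citet{CF23} also study average distortion under random values. Worst-case guarantees such as ours carry over to any such stochastic model.

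We use several known ideas. Lemma~\ref{lem:stable} is the minimax argument behind maximal lotteries \citep{F84} and stable lotteries \citep{CJMW20}, in a form close to that of \citet{CLRVW25}. Our procedure for small values combines random thresholds, also used by \citet{CF23}, with a two-score potential of the kind introduced by \citet{AFV26}. The prediction step of \sieve\ is inspired by hypergraph containers \citep{BMS15,ST15}, particularly the probabilistic version of \citet{N21}. Our reweighting arguments are in the spirit of \citet{C95} and of coin betting \citep{OP16}, and \rbet\ calls the bandit algorithm of \citet{AB09}. We prove all the tools we need, apart from the minimax theorem.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n\geq2$ agents and a set $A$ of $m\geq2$ alternatives. Agent $i$ has a hidden valuation $\val_i:A\to\mathbb{R}_{\geq0}$ and a public strict ranking $\succ_i$, such that $a\succ_i b$ implies $\val_i(a)\geq\val_i(b)$. We write $\sw(a)=\sum_i\val_i(a)$, let $a^*$ maximize $\sw$, and assume that $\opt=\sw(a^*)$ is positive. A mechanism receives the rankings, adaptively queries values $\val_i(a)$, and returns an alternative $\widehat a$. Its distortion is the supremum of $\opt/\E[\sw(\widehat a)]$ over all valuations and consistent rankings. We use $\log$ for the binary logarithm.

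Our mechanisms begin by querying the value $\nu_i$ of each agent $i$ for her top alternative. Each $\nu_i$ is at most $\opt$, and so is the sum of $\nu_i$ over all agents with the same top alternative. Hence,
\begin{equation}\label{eq:top}
\sum_{i\in N}\nu_i\leq\min\{n,m\}\cdot\opt.
\end{equation}
The {\em certified value} of $i$ for $a$ is the largest answer she has given for an alternative $b\preceq_i a$, or $0$ if there is none. The sum of these values over the agents is the {\em certified welfare} of $a$, which is at most $\sw(a)$.

A {\em proxy} is a pair $u=(i,\theta_u)$ of an agent and a positive threshold. It inherits the ranking of $i$, and {\em approves} $a$ if $\val_i(a)\geq\theta_u$. Thus, it approves a prefix of its ranking. For a set $S$ of proxies, let $\theta(S)=\sum_{u\in S}\theta_u$.

To {\em locate} $u$ in $X\subseteq A$ is to find by binary search, with $\lceil\log(|X|+1)\rceil$ queries, the elements of $X$ that $u$ approves. The search queries the lowest of these, so the agent's certified value for each of them is at least $\theta_u$. A {\em gap} of $X$ is a maximal interval of the ranking that avoids $X$. Locating $u$ in $X$ determines its approvals everywhere except in at most one gap.

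Given a ranking, a measure $\mu$ on $A$ and an integer $Q\geq1$, the {\em $Q$-quantiles} of $\mu$ are the last-ranked alternative together with, for $r=1,\dots,Q-1$, the first alternative at which the cumulative measure reaches $r\mu(A)/Q$. Each gap of this set has measure at most $\mu(A)/Q$.

A {\em lottery} is a distribution $p$ on $A$. For an agent or proxy $u$, define
$$q_u^p(b)=\Pr_{a\sim p}[a\succeq_u b].$$
For $x\in(0,1]$, let $\cut_u^p(x)$ be the highest-ranked alternative $b$ with $q_u^p(b)\geq x$. Then $\cut_u^p(x)\succeq_u b$ if and only if $x\leq q_u^p(b)$. In particular, a proxy approves $\cut_u^p(x)$ if and only if the alternatives it approves have probability at least $x$ under $p$.

\begin{lemma}\label{lem:stable}
Let $\Pi$ be a non-empty, compact and convex set of lotteries. For finitely many agents or proxies $u$, let $g_u:[0,1]\to\mathbb{R}$ be continuous, convex and non-increasing. Then there is $p\in\Pi$ such that, for all $p'\in\Pi$,
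$$\E_{b\sim p'}\Big[\sum_u g_u(q_u^p(b))\Big]\leq\sum_u\int_0^1g_u(x)\,dx.$$
\end{lemma}

\begin{proof}
The left-hand side is continuous, convex in $p$ and linear in $p'$. By the minimax theorem, it suffices to verify the inequality for $p=p'$. In that case, the intervals $(q_u^p(b)-p(b),q_u^p(b)]$ for $b\in A$ partition $(0,1]$. Since $g_u$ is non-increasing, $p(b)g_u(q_u^p(b))$ is at most its integral over the interval of $b$.
\end{proof}

Note that $p$ can be found without any queries.

\section{Distortion below two needs logarithmically many queries}\label{sec:two}

\begin{theorem}\label{thm:two}
For any $n\geq 2$, every (possibly randomized) mechanism with $\lambda$ queries per agent has distortion at least $2/(1+4^\lambda/m)$, even for binary values.
\end{theorem}

\begin{proof}
Let $A=\{1,\dots,m\}$ and draw $b$ uniformly from $A$. Agent 1 ranks the alternatives in increasing order, and has value $1$ for $a\leq b$ and $0$ otherwise. Agent 2 ranks them in decreasing order, and has value $1$ for $a\geq b$ and $0$ otherwise. All other values are $0$. Then $b$ has welfare $2$ and every other alternative has welfare $1$.

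Once its random choices are fixed, the mechanism sees at most $2\lambda$ informative bits, so it has at most $4^\lambda$ possible outputs. It thus returns $b$ with probability at most $4^\lambda/m$. For some $b$, its expected welfare is at most $1+4^\lambda/m$.
\end{proof}

\section{Constant distortion with a sublogarithmic number of queries}\label{sec:main}

\begin{theorem}\label{thm:main}
The randomized mechanism \sieve\ has distortion at most $512$ and makes
$$O\big((\log m)^{5/6}(\log\log m)^3\big)$$
queries per agent.
\end{theorem}

We assume that $m$ exceeds a large absolute constant, since otherwise we can query all values. Let $\ell=\log m$, and let $k$ be the power of two in $[\ell^{1/6},2\ell^{1/6})$. The mechanism guesses a welfare target $W>0$ and treats values below and above $W/k$ by separate procedures. The guarantee for small values is proved in Appendix~\ref{app:small}.

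\begin{lemma}\label{lem:small}
Procedure $\light(W)$ makes $O(\ell^{5/6}\log\ell)$ queries per agent and returns an alternative of expected welfare at least
$$\frac18\max_{a\in A}\sum_{i\in N}\min\{\val_i(a),W/k\}-\frac{W}{16}.$$
\end{lemma}

For large values, we use all proxies $(i,\theta)$ with $\theta\in\{W/k,2W/k,4W/k,\dots,W\}$ and $\theta\leq\nu_i$. A {\em petition} is a pair $e=(I,a)$, where $a\in A$ and $I$ is a set of at most $k$ proxies of distinct agents with $\theta(I)\geq W$. It is {\em valid} if all members of $I$ approve $a$.

\begin{lemma}\label{lem:large}
Procedure $\heavy(W)$ makes $O(\ell^{5/6}\log^2\ell)$ queries per agent. If $W\geq\opt/8$ and a valid petition exists, then with probability at least $1/2$ it returns an alternative of welfare at least $W/32$.
\end{lemma}

\begin{definition}[mechanism \sieve]
Query the top values and let $\nu=\max_i\nu_i$. Run $\light(W)$ and $\heavy(W)$ for each $W\in\{\nu/4,\nu/2,\nu,\dots,k\nu\}$. Query every agent for each of the alternatives returned, and select the one of highest social welfare.
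\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(\log\ell)$ choices of $W$, which gives the query bound. It remains to find one call whose output has expected welfare at least $\opt/512$.

If $\opt\geq4k\nu$, take $W=k\nu$. No value exceeds $W/k$, so $\light(W)$ yields at least $\opt/8-\opt/64$.

Otherwise $\nu\leq\opt<4k\nu$, and some choice of $W$ lies in $(\opt/8,\opt/4]$. Let $N'$ consist of the agents with $\val_i(a^*)\geq W/k$. If they contribute at most $\opt/2$ to $\sw(a^*)$, then $\light(W)$ yields at least $\opt/16-\opt/64$.

Suppose they contribute more than $\opt/2\geq2W$. For each $i\in N'$, take her proxy of largest threshold that approves $a^*$. Either one of these thresholds is $W$, or each exceeds $\val_i(a^*)/2$. In both cases they sum to at least $W$. Each is at least $W/k$, so at most $k$ of these proxies form a valid petition with $a^*$. Hence $\heavy(W)$ yields at least $W/64\geq\opt/512$.
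\end{proof}

\subsection{The procedure for large values}

We use the parameters
$$\Delta=\lceil\ell^{1/3}\rceil,\qquad\eps=2^{-\Delta},\qquad Q=\eps^{-2},\qquad\alpha=\eps^{12k},\qquad T=\lceil6k\ell/\Delta\rceil+700k^3\Delta.$$
Thus $T=O(\ell^{5/6})$, and $\eps$ tends to zero faster than any fixed negative power of $\ell$.

The procedure keeps a weight for every petition, initially $1$. It runs $T$ phases, skipping the remaining ones if all weights become zero. In each phase, $H$ denotes the distribution proportional to the weights at the start of the phase, and only petitions in its support are considered. The aim of a phase is to shrink the total weight by a factor of $2^{\Delta/2}$, while spending only $O(\log\ell)$ queries on each proxy outside a small sample. A valid petition should lose weight in only a few phases.

\paragraph{Step 1: Form blocks.}
A sample can speak for a proxy only if the proxy appears in petitions with many different partners. We therefore group proxies that tend to appear together.

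For a set $S$ of proxies, let $H[S]$ be the probability that a petition drawn from $H$ contains all of $S$. A proxy $w$ is {\em tied} to a non-empty set $S$ if $H[S\cup\{w\}]>\alpha H[S]$ holds in the current phase or held in an earlier one.

Consider a petition $(I,a)$. For $u\in I$, let $\cl(u)$ be the smallest subset of $I$ that contains $u$ and contains every member of $I$ that is tied to one of its subsets. Members with the same closure form a {\em block}. List the blocks as $K_1,K_2,\ldots$ in non-increasing order of the size of their closure, using a fixed rule for equal sizes.

\paragraph{Step 2: Form signatures.}
For each proxy $u$, consider the measure that assigns to $a\in A$ the $H$-probability of the petitions $(I,a)$ with $u\in I$. Let $X_u$ be its $Q$-quantiles in the ranking of $u$. Let $d_u(a)$ be the highest-ranked element of $X_u$ that is not ranked above $a$.

If $e=(I,a)$ has at least $j$ blocks, its $j$-th {\em signature} is
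$$\sigma_j(e)=\big(j,\,K_j,\,(d_u(a))_{u\in K_j}\big),$$
and we call $j$ its index. The signature is {\em popular} if the members $u\in K_j$ that approve $d_u(a)$ have total threshold at least $\theta(K_j)/32$. This can be decided by locating each $u\in K_j$ in $X_u$. For a signature $\sigma$ of index $j$, let $H(\sigma)$ be the probability that $\sigma_j(e)=\sigma$.

\paragraph{Step 3: Sample and mark.}
We now {\em mark} signatures that we predict to be unpopular. If no petition consists of popular signatures only, then a last signature that follows popular ones cannot be popular itself. We apply this reasoning backwards through the indices.

For $j=k,k-1,\dots,1$, draw a fresh sample $S_j$ that contains each proxy independently with probability $\eps$. Locate in $X_u$ each sampled proxy $u$ that occurs in the support of $H$, unless this was already done in this phase. For a signature $\sigma$ of index $j$, let $\mathcal{E}(\sigma)$ be the set of petitions $e$ such that
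\begin{itemize}
\item $\sigma_j(e)=\sigma$,
\item all signatures of $e$ of index below $j$ are popular, and
\item no signature of $e$ of index above $j$ is marked.
\end{itemize}
Let $\rho(\sigma)=H(\mathcal{E}(\sigma))$, and let $B_j(e)$ be the union of the first $j-1$ blocks of $e$. The answers of the sample determine the estimate
$$\widehat\rho(\sigma)=\sum_{e\in\mathcal{E}(\sigma):\,B_j(e)\subseteq S_j}H(e)\,\eps^{-|B_j(e)|}.$$
Mark $\sigma$ if $\widehat\rho(\sigma)>\eps^{2j}H(\sigma)$.

\paragraph{Step 4: Design the tests.}
If a petition has a marked signature, its {\em tested block} is the block of the first such signature. For each set $K$ that is the tested block of some petition, let $\mathcal{T}_K$ be the set of these petitions. Let $\mu_K$ be the distribution of the alternative of a petition drawn from $H$ conditioned on $\mathcal{T}_K$.

Apply Lemma~\ref{lem:stable} to the members of $K$, with $g_u(x)=\theta_u(1-x)$ and
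$$\Pi_K=\{p:\ p(a)\leq\mu_K(a)/\eps\text{ for all }a\in A\},$$
to obtain a lottery $p=p_K$. Call $b\in A$ {\em exceptional for $K$} if
$$\sum_{u\in K}\theta_u\big(1-q_u^p(b)\big)>\theta(K)/2.$$
The {\em question} of $K$ to its member $u$ is whether $u$ approves $\cut_u^p(1/4)$.

\paragraph{Step 5: Answer most questions.}
A proxy may receive too many questions to answer them all. Let $f_u(K)$ be the number of earlier phases in which $u$ left a question of $K$ unanswered. For each question to $u$, from a block $K$, place mass $2^{f_u(K)}$ on the alternative it concerns. Locate $u$ in the $T$-quantiles of the resulting measure. The questions in the gap that remains undetermined are {\em unanswered}, and all others are answered.

Let $Y_K$ and $U_K$ be the total thresholds of the members of $K$ whose question from $K$ is answered positively and is unanswered, respectively. The test of $K$ {\em passes} if $Y_K\geq\theta(K)/4$. Otherwise, it {\em fails} if $Y_K+U_K<\theta(K)/3$, and it is {\em void} if not. A void test has $U_K>\theta(K)/12$.

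\paragraph{Step 6: Update the weights.}
If the test of $K$ fails, give weight zero to every petition in $\mathcal{T}_K$ whose alternative is not exceptional for $K$. If it is void, multiply the weights of all petitions in $\mathcal{T}_K$ by $\eps$. Finally, give weight zero to every petition that contains a sampled proxy.

\medskip
After the last phase, the procedure locates each proxy $u$ in the union of its sets $X_u$ over all phases. It returns an alternative of highest certified welfare.

\subsection{Analysis of the procedure}

We begin with three properties of blocks.

\begin{lemma}\label{lem:blocks}
In every execution, the following hold.
\begin{enumerate}
\item[(a)] If $K_j$ is the $j$-th block of $e$ and $w\in B_j(e)$, then $H[K_j\cup\{w\}]\leq\alpha H[K_j]$.
\item[(b)] Each petition has at most $2k$ distinct blocks over all phases.
\item[(c)] Each proxy belongs to at most $2^{13k^2\Delta}$ distinct blocks over all petitions and phases.
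\end{enumerate}
\end{lemma}

\begin{proof}
If $w\in\cl(u)$, then $\cl(w)\subseteq\cl(u)$. So two members share a block if and only if each lies in the closure of the other.

For (a), suppose that $w$ is tied to $K_j$, and let $u\in K_j$. As $K_j\subseteq\cl(u)$, we get $w\in\cl(u)$ and $\cl(w)\subseteq\cl(u)$. The order of the blocks gives $|\cl(w)|\geq|\cl(u)|$. Hence $w\in K_j$, a contradiction.

For (b), ties are never removed, so closures only grow and blocks only merge. The blocks of a petition thus form a laminar family on at most $k$ elements, which has fewer than $2k$ non-empty sets.

For (c), note that $\sum_wH[S\cup\{w\}]\leq kH[S]$ in each phase. So at most $Tk/\alpha$ proxies are ever tied to a given set $S$. A closure of $u$ is built from $\{u\}$ in at most $k$ steps, each of which either stops or picks a subset of the current set and adds a proxy tied to it. A block containing $u$ is a subset of such a closure. There are therefore at most $2^k(1+2^kTk/\alpha)^k$ of them, which is at most $2^{13k^2\Delta}$ for large $m$.
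\end{proof}

Call a phase {\em lucky} if some petition in the support of $H$ has only popular signatures. For fixed valuations, this is determined before the phase makes any random choice. If $(I,a)$ is such a petition, the final searches certify a welfare of at least $\theta(I)/32\geq W/32$ for $a$. So it suffices to show that a lucky phase is likely to occur.

The next lemma says that the predictions are accurate in all other phases. Here and in Lemma~\ref{lem:shrink}, expectations are conditioned on the history before the phase.

\begin{lemma}\label{lem:predict}
In a phase that is not lucky, the petitions with no marked signature have expected $H$-mass at most $2\eps^2$. The petitions with a signature that is both marked and popular have expected $H$-mass at most $3k\eps^2$.
\end{lemma}

\begin{proof}
Let $\err_j=\sum_\sigma|\widehat\rho(\sigma)-\rho(\sigma)|$, summing over the signatures of index $j$. We first show that
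\begin{equation}\label{eq:err}
\E[\err_j]\leq\eps^{2k+2}.
\end{equation}
Condition on $S_k,\dots,S_{j+1}$, which fixes the sets $\mathcal{E}(\sigma)$. Then $\widehat\rho(\sigma)$ has mean $\rho(\sigma)$. The terms of two petitions $e,e'\in\mathcal{E}(\sigma)$ are independent if $B_j(e)\cap B_j(e')=\emptyset$, and have covariance at most $\eps^{-k}H(e)H(e')$ in any case.

Let $K_\sigma$ be the block of $\sigma$. For fixed $e$, the petitions $e'\in\mathcal{E}(\sigma)$ for which the two sets intersect have mass at most
$$\sum_{w\in B_j(e)}H[K_\sigma\cup\{w\}]\leq k\alpha H[K_\sigma],$$
by Lemma~\ref{lem:blocks}(a). The variance of $\widehat\rho(\sigma)$ is therefore at most $k\alpha\eps^{-k}H(\sigma)H[K_\sigma]$.

Over the signatures of index $j$, we have $\sum_\sigma H(\sigma)\leq1$. Each set $K$ is the block of at most $Q^k$ of them, and $\sum_KH[K]\leq2^k$ because a petition has at most $2^k$ subsets of members. The Cauchy--Schwarz inequality gives
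$$\E[\err_j]\leq\sqrt{k\alpha\eps^{-k}}\sum_\sigma\sqrt{H(\sigma)H[K_\sigma]}\leq\sqrt{k2^k\alpha\,\eps^{-3k}}\leq\eps^{4k},$$
where we used $k2^k\leq\eps^{-k}$. This proves (\ref{eq:err}).

For $0\leq j\leq k$, let $h_j$ be the mass of the petitions whose signatures of index at most $j$ are all popular, and whose signatures of index above $j$ are all unmarked. Since the phase is not lucky, $h_k=0$. For the same reason, a petition counted in $h_{j-1}$ has at least $j$ blocks. It thus lies in $\mathcal{E}(\sigma)$ for an unmarked $\sigma$ of index $j$. By the marking rule,
\begin{equation}\label{eq:hj}
h_{j-1}\leq\sum_{\sigma\text{ unmarked}}\rho(\sigma)\leq\eps^{2j}+\err_j.
\end{equation}
In particular $\E[h_0]\leq2\eps^2$, which is the first claim.

If $\sigma$ is popular and has index $j$, then all petitions in $\mathcal{E}(\sigma)$ are counted in $h_j$. Hence, summing over index $j$ only,
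$$\sum_{\sigma\text{ marked and popular}}H(\sigma)\leq\eps^{-2j}\sum_{\sigma\text{ popular}}\widehat\rho(\sigma)\leq\eps^{-2j}(h_j+\err_j).$$
By (\ref{eq:err}), (\ref{eq:hj}) and $h_k=0$, the right-hand side has expectation at most $\eps^{-2j}(\eps^{2j+2}+2\eps^{2k+2})\leq3\eps^2$. Summing over $j$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:shrink}
A phase that is not lucky multiplies the total weight by a factor whose expectation is at most $\sqrt\eps$.
\end{lemma}

\begin{proof}
We bound the $H$-mass that remains after Step 6. Petitions without a tested block contribute at most $2\eps^2$ in expectation, by Lemma~\ref{lem:predict}. Petitions with a void test contribute at most $\eps$.

The alternatives that are exceptional for $K$ have $\mu_K$-probability less than $\eps$. Otherwise, $\mu_K$ conditioned on them would belong to $\Pi_K$ and contradict the choice of $p_K$. So petitions with a failed test contribute at most $\eps$ in total.

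It remains to consider tests that pass. Call $(I,a)$ {\em blurred} if some $u\in I$ approves $a$ but not $d_u(a)$. For a given $u$, this can happen only if $a$ lies in one particular gap of $X_u$. The blurred petitions thus have mass at most $\sum_uH[\{u\}]/Q\leq k\eps^2$.

Suppose that the test of $K$ passes. A member that answered positively approves an alternative drawn from $p_K$ with probability at least $1/4$. So the members of $K$ that approve such an alternative have expected total threshold at least $\theta(K)/16$. Their total threshold never exceeds $\theta(K)$, so it is at least $\theta(K)/32$ with probability at least $1/32$. As $p_K\leq\mu_K/\eps$, the same event has probability at least $\eps/32$ under $\mu_K$.

A petition of $\mathcal{T}_K$ whose alternative is in this event is either blurred, or its first marked signature is popular. The sets $\mathcal{T}_K$ are disjoint, so Lemma~\ref{lem:predict} gives
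$$\E\Big[\sum_{K\text{ passes}}H(\mathcal{T}_K)\Big]\leq\frac{32}{\eps}\,(k\eps^2+3k\eps^2)=128k\eps.$$
Altogether, the expected remaining mass is at most $132k\eps\leq\sqrt\eps$.
\end{proof}

Valid petitions, in contrast, lose little weight.

\begin{lemma}\label{lem:survive}
If no member of a valid petition is ever sampled, its weight always remains at least $\eps^{336k^3\Delta}$.
\end{lemma}

\begin{proof}
Let $(I,a)$ be valid. Suppose that $K$ is its tested block in some phase and that $a$ is not exceptional for $K$, and let $p=p_K$. The members of $K$ with $q_u^p(a)<1/4$ then have total threshold at most $2\theta(K)/3$. Every other member has $\cut_u^p(1/4)\succeq_u a$ and so approves this cut. Hence $Y_K+U_K\geq\theta(K)/3$, and the test does not fail. The petition is therefore never given weight zero, and we only need to count its void tests.

Fix the execution and a proxy $u$. Consider the sum of $2^{f_u(K)}$ over all blocks $K$ that contain $u$ at any time in the execution. By Lemma~\ref{lem:blocks}(c), it is initially at most $2^{13k^2\Delta}$. In each phase, the unanswered questions lie in a single gap, so the sum grows by a factor of at most $1+1/T$. It thus grows by a factor less than $3$ overall, and $f_u(K)\leq14k^2\Delta$ always holds.

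It follows that, for a fixed block $K$, the sum of $U_K$ over all phases is at most $14k^2\Delta\cdot\theta(K)$. So $K$ has at most $168k^2\Delta$ void tests. By Lemma~\ref{lem:blocks}(b), the weight of the petition is multiplied by $\eps$ at most $336k^3\Delta$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
A proxy is located in Step 3 of at most one phase, because all petitions containing it then get weight zero. This costs $O(\Delta)$ queries, as does the final search among at most $TQ$ alternatives. Step 5 costs $O(\log T)$ queries per phase. Each agent has at most $1+\log k$ proxies, so she is queried $O(T\log T\log k)$ times, as claimed.

Now assume that $W\geq\opt/8$, and fix a valid petition. By (\ref{eq:top}), at most $8mk$ agents have $\nu_i\geq W/k$. So there are at most $m^2$ proxies and at most $m^{3k}=2^{3k\ell}$ petitions.

Let $M_t$ be the total weight after $t$ phases if none of them was lucky, and $0$ otherwise. Lemma~\ref{lem:shrink} gives $\E[M_t]\leq\sqrt\eps\,\E[M_{t-1}]$. Hence,
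$$\E[M_T]\leq2^{3k\ell-T\Delta/2}\leq2^{-350k^3\Delta^2}.$$
If no phase is lucky and no member of the valid petition is sampled, then $M_T\geq2^{-336k^3\Delta^2}$ by Lemma~\ref{lem:survive}. By Markov's inequality, this has probability at most $1/4$. Some member is sampled with probability at most $k^2T\eps\leq1/4$. So a lucky phase occurs with probability at least $1/2$.
\end{proof}

\section{Removing the dependence on the number of alternatives}\label{sec:bet}

In this section, $\kappa=\min\{n,m\}$, and $\eps\leq1/20$ is a new parameter such that $1/\eps$ is an integer.

\begin{theorem}\label{thm:bet}
Mechanisms \rbet\ and \dbet\ have distortion at most $2/(1-7\eps)$. The randomized mechanism \rbet\ makes $O(\eps^{-3}\log(\kappa/\eps))$ queries per agent. The deterministic mechanism \dbet\ makes $O(\eps^{-3}\log(1/\eps)\log^2(\kappa/\eps))$ queries per agent.
\end{theorem}

Both mechanisms run in rounds. Each agent has a budget, and in each round a lottery is chosen that respects the budgets. Budgets grow when queries show that the agent likes the lottery, and shrink otherwise. If the lotteries had low welfare, the budgets of the supporters of $a^*$ would grow exponentially, but budgets can grow only as fast as the lotteries generate welfare.

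We ignore agents with $\nu_i=0$. Let $L=1+\lceil\log_{1+\eps}(\kappa/\eps)\rceil$. Agent $i$ has $L$ proxies, with thresholds $\theta_{ij}=\nu_i(1+\eps)^{1-j}$ for $j=1,\dots,L$. Put $\theta_{i,L+1}=0$ and $\delta_{ij}=\theta_{ij}-\theta_{i,j+1}$. The sum of $\delta_{ij}$ over the proxies of $i$ that approve $a$ is the largest threshold not exceeding $\val_i(a)$, or $0$ if there is none.

For the analysis, let $J_i$ index the proxies of $i$ that approve $a^*$, and let $\gamma_i=\sum_{j\in J_i}\delta_{ij}$. Then $\val_i(a^*)/(1+\eps)-\eps\nu_i/\kappa\leq\gamma_i\leq\nu_i$. By (\ref{eq:top}),
\begin{equation}\label{eq:round}
\sum_i\gamma_i\geq(1-2\eps)\,\opt.
\end{equation}

Given numbers $r_{ij}>0$, let $p(r)$ be the lottery obtained from Lemma~\ref{lem:stable} when $\Pi$ contains all lotteries and
$$g_i(x)=\sum_j2\delta_{ij}\max\{0,\,1-x/r_{ij}\}.$$
It is the solution of a linear program. Let $y_{ij}$ be the probability that proxy $(i,\theta_{ij})$ approves an alternative drawn from $p(r)$, and let $z_{ij}=\min\{1,y_{ij}/r_{ij}\}$.

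For $j\in J_i$ we have $q_i^{p(r)}(a^*)\leq y_{ij}$. Also, $\int_0^1g_i\leq\sum_j\delta_{ij}r_{ij}$. Applying Lemma~\ref{lem:stable} to the point mass on $a^*$ gives
\begin{equation}\label{eq:cover}
\sum_i\sum_{j\in J_i}2\delta_{ij}(1-z_{ij})\leq\sum_{i,j}\delta_{ij}r_{ij}.
\end{equation}
The next lemma controls the budgets.

\begin{lemma}\label{lem:betting}
Let $T\geq(1+\ln\kappa)/\eps^2$, $w^1>0$, and $w^{t+1}=w^t(1+\eps c^t)$ with $c^t\in[-1,1]$. For every $\gamma\in[0,\kappa w^1]$,
$$\sum_{t=1}^Tw^tc^t\geq\gamma\Big(\sum_{t=1}^Tc^t-2\eps T\Big)-\eps Tw^1.$$
\end{lemma}

\begin{proof}
The left-hand side equals $(w^{T+1}-w^1)/\eps$, and $1/\eps\leq\eps T$. This settles $\gamma=0$. For $\gamma>0$, we use $\ln(1+x)\geq x-x^2$ for $|x|\leq1/2$ to obtain
$$w^{T+1}\geq\gamma\ln\frac{w^{T+1}}{\gamma}\geq\gamma\ln\frac{w^{T+1}}{\kappa w^1}\geq\gamma\Big(\eps\sum_tc^t-\eps^2T-\ln\kappa\Big).$$
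Since $\ln\kappa\leq\eps^2T$, the claim follows.
\end{proof}

\subsection{The randomized mechanism}

To spend only one query per round, each agent has a bandit algorithm decide which of her proxies to use. Appendix~\ref{app:bandit} proves the following known bound in the form we need.

\begin{lemma}[\citealp{AB09}]\label{lem:bandit}
In each of $T$ rounds, a learner chooses a distribution $\pi^t$ on $\{1,\dots,L\}$. Numbers $\lambda_j^t\in[0,1]$ are then fixed, depending arbitrarily on $\pi^t$ and the past. The learner draws $j\sim\pi^t$ and observes a loss in $\{0,1\}$ with conditional mean $\lambda_j^t$. There is a learner whose distributions have full support and whose expected total loss is at most $\E[\sum_t\lambda_j^t]+3\sqrt{LT}$ for every $j$.
\end{lemma}

\begin{definition}[mechanism \rbet]
Each agent $i$ starts with budget $w_i=\nu_i/\kappa$ and her own copy of the learner. Each of $T=\lceil9L/\eps^2\rceil$ rounds proceeds as follows.
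\begin{itemize}
\item Let $\pi_i$ be the distribution chosen by the learner of $i$. Set $r_{ij}=w_i\pi_{ij}/\delta_{ij}$ and $p=p(r)$.
\item For each $i$, draw $j\sim\pi_i$ and then $x$ uniformly from $(0,r_{ij}]$. If $x\leq1$, query the value of $i$ for $\cut_i^p(x)$. Set $c_i=1$ if a query was made and its answer is at least $\theta_{ij}$, and $c_i=-1$ otherwise.
\item Report the loss $(1-c_i)/2$ to the learner of $i$, and multiply $w_i$ by $1+\eps c_i$.
\end{itemize}
The winner is drawn from the lottery of a uniformly random round.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:bet} for \rbet]
Each agent is queried at most $T+1$ times. Fix a round and condition on the past. Given $j$, we have $c_i=1$ exactly when $x\leq y_{ij}$, which has probability $z_{ij}$. Therefore,
$$\E[w_i(1+c_i)]=2\sum_j\delta_{ij}r_{ij}z_{ij}\leq2\sum_j\delta_{ij}y_{ij}\leq2\E_{a\sim p}[\val_i(a)].$$
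The right-hand side of (\ref{eq:cover}) equals $\sum_iw_i$. Summing over agents and rounds, and writing $\widehat a$ for the winner, we get
\begin{equation}\label{eq:sum}
2T\,\E[\sw(\widehat a)]\geq\sum_i\E\Big[\sum_t\sum_{j\in J_i}2\delta_{ij}(1-z_{ij}^t)+\sum_tw_i^tc_i^t\Big].
\end{equation}

Let $C_i=\E[\sum_tc_i^t]$, so that the learner of $i$ has expected total loss $(T-C_i)/2$. Since $3\sqrt{LT}\leq\eps T$, Lemma~\ref{lem:bandit} gives $2\E[\sum_t(1-z_{ij}^t)]\geq T-C_i-2\eps T$ for every $j$. So the first term for agent $i$ in (\ref{eq:sum}) is at least $\gamma_i(T-C_i-2\eps T)$.

As $L\geq1+\ln\kappa$, Lemma~\ref{lem:betting} applies, and the second term is at least $\gamma_i(C_i-2\eps T)-\eps T\nu_i/\kappa$. The terms with $C_i$ cancel. By (\ref{eq:top}) and (\ref{eq:round}),
\begin{equation}\label{eq:final}
2\,\E[\sw(\widehat a)]\geq(1-4\eps)\sum_i\gamma_i-\frac{\eps}{\kappa}\sum_i\nu_i\geq(1-7\eps)\,\opt.
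\end{equation}
This proves the distortion bound.
\end{proof}

\subsection{The deterministic mechanism}

Without randomization, we keep a separate budget for every proxy.

\begin{definition}[mechanism \dbet]
Start with $r_{ij}=1/\kappa$. In each of $T=\lceil(1+\ln\kappa)/\eps^2\rceil$ rounds, let $p=p(r)$ and do the following for every proxy $(i,\theta_{ij})$.
\begin{itemize}
\item Locate it among the alternatives $\cut_i^p(h\eps r_{ij})$, for the integers $h$ with $1\leq h\leq1/\eps$ and $h\eps r_{ij}\leq1$.
\item Let $\widehat z_{ij}=h\eps$ for the largest $h$ whose cut is approved, and $\widehat z_{ij}=0$ if there is none.
\item Set $c_{ij}=2\widehat z_{ij}-1$ and multiply $r_{ij}$ by $1+\eps c_{ij}$.
\end{itemize}
The winner is an alternative of highest certified welfare.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:bet} for \dbet]
Each agent is queried at most $1+TL\lceil\log(1+1/\eps)\rceil$ times. In each round, $\widehat z_{ij}\geq z_{ij}-\eps$. Moreover, the certified value of $i$ is at least $\theta_{ij}$ on a set of $p$-probability at least $r_{ij}\widehat z_{ij}$. So the expected certified welfare under $p$, and hence $\sw(\widehat a)$, is at least $\sum_{i,j}\delta_{ij}r_{ij}\widehat z_{ij}$. By (\ref{eq:cover}),
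$$2\,\sw(\widehat a)\geq\sum_{i,j}\delta_{ij}r_{ij}(1+c_{ij})\geq\sum_i\sum_{j\in J_i}\delta_{ij}(1-c_{ij}-2\eps)+\sum_{i,j}\delta_{ij}r_{ij}c_{ij}.$$
Sum over the rounds, and apply Lemma~\ref{lem:betting} to each sequence $r_{ij}^t$, with $\gamma=1$ if $j\in J_i$ and $\gamma=0$ otherwise. Since $\sum_j\delta_{ij}=\nu_i$, this gives (\ref{eq:final}) again.
\end{proof}

\subsection{Optimality}

Any welfare maximization problem with finitely many outcomes is a voting problem whose alternatives are the outcomes, with indifferences broken arbitrarily in the rankings. Theorem~\ref{thm:bet} therefore covers, for instance, the allocation of any number of items to agents with arbitrary valuations for bundles, given their rankings of the bundles.

One-sided matching is such a problem, with $n!$ outcomes. \citet[Theorem~3.8]{AFV26} prove that every randomized matching mechanism with $\lambda\geq1$ queries per agent has distortion
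$$\Omega\left(\frac{\log n}{\lambda\log(1+(\log n)/\lambda)}\right).$$
After padding with worthless alternatives, this shows that constant distortion requires $\Omega(\log n)$ queries whenever $m\geq n!$. Together with Theorems~\ref{thm:two} and~\ref{thm:bet}, and their voting mechanism with distortion $1+\eps$ and $O(\log m)$ queries, we obtain the following.

\begin{corollary}
Let $D>1$ be a constant and $m\geq n!$. The number of queries per agent that randomized mechanisms need for distortion $D$ is $\Theta(\log m)$ if $D<2$, and $\Theta(\log n)$ if $D>2$.
\end{corollary}

\section{Discussion and open problems}

Constant distortion does not inherently require $\log m$ queries per agent. However, we have not determined the randomized query complexity as a function of $m$ alone. The best lower bound we know is $\Omega(\log\log m)$, which follows from the matching bound above, and we see no reason for the exponent $5/6$ to be optimal. Is a power of $\log\log m$ enough? We also do not know whether distortion $2+\eps$ is possible with $o(\log m)$ queries for every $n$. Nor do we know whether Theorem~\ref{thm:main} can be achieved in polynomial time, as our procedure enumerates all petitions.

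For deterministic mechanisms and unrestricted $m$, the number of queries needed for constant distortion now lies between $\Omega(\log n)$ and $O(\log^2n)$. Closing this gap would show whether randomization also helps in that regime.

\appendix

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

Let $\beta=W/k$ and $\eta=\lceil16\ell/k\rceil$. Procedure $\light(W)$ first rounds the values to approvals, and then finds an alternative with many approvals.

\paragraph{Rounding.}
For each agent $i$, draw $\xi_i$ independently and uniformly from $[0,1)$. Create $\eta$ proxies for her, with thresholds $\beta(r-\xi_i)/\eta$ for $r=1,\dots,\eta$. Let $x_i(a)=(\eta/\beta)\min\{\val_i(a),\beta\}$ and $s(a)=\sum_ix_i(a)$. Let $c(a)$ be the number of proxies that approve $a$, and let $c^*=\max_ac(a)$.

Exactly $\lfloor x_i(a)+\xi_i\rfloor$ proxies of $i$ approve $a$. So $\E[c(a)]=s(a)$, and $\E[c^*]\geq\max_as(a)$. For $x\geq0$ and uniform $\xi$, we have
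$$\E\big[2^{\lfloor x+\xi\rfloor}\big]=2^{\lfloor x\rfloor}(1+x-\lfloor x\rfloor)\leq4^x.$$
By independence, $\E[2^{c(a)-2s(a)}]\leq1$ for every $a$. Jensen's inequality then gives
\begin{equation}\label{eq:conc}
\E\big[\max_a(c(a)-2s(a))\big]\leq\log m=\ell.
\end{equation}

\paragraph{Searching.}
Keep counters $\underline c(a)$ and $\overline c(a)$, initially zero, and give $a$ the weight $2^{\overline c(a)-2\underline c(a)}$. Process the proxies one at a time. For proxy $u$, let $p$ be the lottery proportional to the current weights. Locate $u$ in the set consisting of its top alternative and of $\cut_u^p((2/3)^h)$ for $h=0,\dots,h_0$, where $h_0=\lceil\log_{3/2}(4m)\rceil$. This takes $O(\log\ell)$ queries, hence $O(\eta\log\ell)$ per agent, as claimed.

Let $F$ be the prefix of the ranking that ends with the last approved element of this set. Let $G\supseteq F$ be the prefix that ends just before its first unapproved element, or $G=A$ if there is none. Increase $\underline c$ by one on $F$, and $\overline c$ by one on $G$. At the end, $\underline c\leq c\leq\overline c$, and the procedure returns an alternative $\widehat a$ that maximizes $\underline c$.

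\paragraph{Analysis.}
We claim that
$$p(G\setminus F)\leq\frac{p(F)}{2}+\frac1{4m}.$$
This is clear if $p(F)=1$. Otherwise, let $h\leq h_0$ be largest with $(2/3)^h>p(F)$. The corresponding cut is outside $F$, so it is unapproved and $p(G)<(2/3)^h$. Either $h=h_0$ and $p(G)\leq1/(4m)$, or $(2/3)^{h+1}\leq p(F)$ and $p(G)\leq3p(F)/2$. The claim follows in both cases.

The update halves the weights on $F$ and doubles those on $G\setminus F$. By the claim, the total weight grows by a factor of at most $1+1/(4m)$. It does not change at all if $u$ approves nothing, since then $G=\emptyset$. At most $mc^*$ proxies approve something, so the final total weight is at most $m\exp(c^*/4)\leq2^{\ell+c^*/2}$.

For an alternative $a$ with $c(a)=c^*$, this gives $c^*\leq\overline c(a)\leq2\underline c(a)+\ell+c^*/2$. Therefore $c(\widehat a)\geq\underline c(a)\geq c^*/4-\ell/2$. By (\ref{eq:conc}),
$$2\,\E[s(\widehat a)]\geq\E[c(\widehat a)]-\ell\geq\frac14\max_as(a)-\frac{3\ell}{2}.$$
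Finally, $\sw(\widehat a)\geq(\beta/\eta)\,s(\widehat a)$ and $\beta\ell/\eta\leq W/16$, which proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:bandit}}\label{app:bandit}

Let $\zeta=T^{-1/2}$, and start with the uniform distribution. Consider a round with distribution $\pi$, and write $x_j=\pi_j^{-1/2}$. Let $\widehat\lambda_j$ be the observed loss divided by $\pi_j$ if $j$ was drawn, and $0$ otherwise. Set
$$x_j'=x_j+\zeta\widehat\lambda_j-\mu\qquad\text{and}\qquad\pi_j'=(x_j')^{-2},$$
where $\mu\geq0$ is chosen so that all $x_j'$ are positive and $\sum_j\pi_j'=1$. Such a $\mu$ exists, because the sum is at most $1$ at $\mu=0$ and grows continuously without bound. The learner uses $\pi'$ in the next round.

Fix $j^*$ and consider the potential $\Phi=x_{j^*}+\sum_j1/x_j$. It is positive, and initially equals $2\sqrt L$. We have $\sum_j\sqrt{\pi_j\pi_j'}\leq1$ and
$$\sqrt{\pi_j'}\geq\frac1{x_j+\zeta\widehat\lambda_j}\geq\sqrt{\pi_j}\,\big(1-\zeta\widehat\lambda_j\sqrt{\pi_j}\big).$$
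Hence the potential changes by
$$\zeta\widehat\lambda_{j^*}-\mu+\sum_j(\mu-\zeta\widehat\lambda_j)\sqrt{\pi_j\pi_j'}\;\leq\;\zeta\widehat\lambda_{j^*}-\zeta\sum_j\pi_j\widehat\lambda_j+\zeta^2\sum_j\pi_j^{3/2}\widehat\lambda_j^2.$$
On the right-hand side, $\widehat\lambda_{j^*}$ has conditional mean $\lambda_{j^*}$, and the first sum is the observed loss. The last sum has conditional mean at most $\sum_j\sqrt{\pi_j}\leq\sqrt L$. Summing over the rounds, the expected total loss exceeds $\E[\sum_t\lambda_{j^*}^t]$ by at most $2\sqrt L/\zeta+\zeta T\sqrt L=3\sqrt{LT}$.\qed

\end{document}
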